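\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\od}{\overline D}

\begin{document}

\title[Rationally convex embeddings with nontrivial hull]{An elementary construction of rationally convex embeddings with nontrivial polynomial hull}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32E20, 46J10}

\begin{abstract}
A short proof is given of Izzo's theorem that every uncountable compact subset of $\R^n$ has a rationally convex copy in $\C^{n+3}$ that is not polynomially convex, and has such a copy in $\C^{n+4}$ whose polynomial hull contains no analytic discs. The original proof rests on Vitushkin's Cantor set and on a Wermer type set of Harz, Shcherbina, and Tomassini. Both are replaced here by direct constructions, and only textbook results are assumed.
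\end{abstract}

\maketitle

\section{Introduction}

Gabriel Stolzenberg \cite{Stol} asked whether a rationally convex set $X$ with $\check H^1(X,\mathbb Z)=0$ has to be polynomially convex, and he himself found a counterexample. Alexander Izzo \cite[Theorem~1.1]{Izzo} showed that, among uncountable compact sets, no other hypothesis on the topology of $X$ can do better. The purpose of this paper is to give a simple, self-contained proof of Izzo's theorem, which reads as follows.

\begin{theorem}\label{main}
Every uncountable compact set $K\subset\R^n$ is homeomorphic to a rationally convex set $X\subset\C^{n+3}$ with $\h X\neq X$ and $R(X)=C(X)$. It is also homeomorphic to a set $X\subset\C^{n+4}$ that has these properties and for which $\h X$ contains no analytic discs.
\end{theorem}

The proof in \cite{Izzo}, the only one known to us, quotes two substantial results. One is Anatoli Vitushkin's example \cite{Vit} of a rationally convex Cantor set in $\C^2$ whose polynomial hull has interior. The other is a theorem of Izzo and Norman Levenberg \cite{IzzoL} that removes the analytic discs from a hull at the cost of one more variable. That theorem is in turn deduced from a construction of Tobias Harz, Nikolay Shcherbina, and Giuseppe Tomassini \cite{HST}, from S\l odkowski's theorem on analytic multifunctions, and from the equality of polynomial and plurisubharmonic hulls. In place of these two results we will prove the following statements from scratch.

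\begin{theorem}\label{base}
Let $L$ be a nonempty compact subset of an open set $U\subset\C^2$. Then there is a totally disconnected compact set $J\subset U$ such that $L\subset\h J$ and both coordinate projections of $J$ have area zero.
\end{theorem}

\begin{theorem}\label{lift}
Let $\Delta$ be the closed unit bidisc in $\C^2$. There is a compact polynomially convex set $W\subset\Delta\times\C$ such that
\begin{enumerate}
\item[(i)] each fiber $W_z=\{w\in\C:(z,w)\in W\}$ is totally disconnected;
\item[(ii)] $W$ contains no analytic discs;
\item[(iii)] if $J\subset\Delta$ is compact and $a\in\h J$, then the polynomial hull of $W\cap(J\times\C)$ meets $\{a\}\times\C$.
\end{enumerate}
\end{theorem}

Each proof turns on one observation. For Theorem~\ref{base}, it is that every point of a sphere in $\C^2$ is the center of a small circle, in the complex tangent line, that misses the sphere. A compact set can therefore be moved off a sphere without any loss of hull, and moving it off countably many spheres makes it totally disconnected. No disjoint small pieces ever have to be arranged. For Theorem~\ref{lift}, it is that a function with a simple zero cannot be a uniform limit of squares of holomorphic functions. Approximate square roots are thus enough to exclude discs, and they are supplied by one explicit recursion, with no branches to follow and no constants to choose inductively.

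Several of the ingredients come from earlier work. Theorem~\ref{base} is a form of Vitushkin's result. (We know his note only through the accounts in \cite{Izzo} and \cite{Jor}, and cannot say how far his argument overlaps with ours.) Decreasing neighborhoods, distinguished boundaries of bidiscs, and complex tangent lines all occur in Burglind J\"oricke's solution \cite{Jor} of the harder problem in which the Cantor set must lie in the unit sphere. The use of square roots to destroy analytic structure is due to Brian Cole \cite{Cole} and was brought to polynomial hulls by John Wermer \cite{Wermer}; see also \cite{CGI}. Our recursion is a variant of those used for Wermer type sets by Julien Duval and Nessim Sibony \cite{DS} and by Romain Dujardin \cite{Duj}. The plan of lifting a totally disconnected set from $\C^2$ to $\C^3$ and then attaching the rest of $K$ is that of \cite{Izzo} and \cite{IzzoL}, and the real coordinates used for the attaching are taken from \cite{Izzo} and \cite{ISW}. We shorten this last step by extending the complex coordinates so that their ranges still have area zero, which makes the abstract results of \cite[Section~4]{Izzo} unnecessary.

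Section~\ref{prelim} fixes notation and lists the classical facts we assume. Theorems~\ref{base} and~\ref{lift} are proved, independently of each other, in Sections~\ref{sec:base} and~\ref{sec:lift}, and Theorem~\ref{main} is deduced in Section~\ref{sec:main}. Section~\ref{sec:question} raises a question.

\section{Preliminaries}\label{prelim}

Let $X\subset\C^N$ be compact, and write $\|f\|_X=\sup_X|f|$. The \emph{polynomial hull} $\h X$ consists of the points $a\in\C^N$ such that $|p(a)|\leq\|p\|_X$ for every polynomial $p$. The \emph{rational hull} consists of the points $a$ such that $p(a)\in p(X)$ for every polynomial $p$. We call $X$ \emph{polynomially} or \emph{rationally convex} when it equals the corresponding hull. The closure in $C(X)$ of the rational functions with no poles on $X$ is written $R(X)$. Its maximal ideal space is the rational hull, so $X$ is rationally convex whenever $R(X)=C(X)$.

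We write $D$ for the open unit disc in $\C$. A set \emph{contains no analytic discs} if it contains the image of no injective holomorphic map defined on $D$. For the sets below we will show that every holomorphic map from $D$ into the set is constant.

If $X_1\supset X_2\supset\cdots$ are nonempty compact sets with intersection $X$, then $\|p\|_{X_k}\to\|p\|_X$ for every polynomial $p$, and so
\begin{equation}\label{nested}
\h X=\bigcap_k\h{X_k}.
\end{equation}

We will use three classical approximation theorems, for which see \cite[Chapter~II]{Gamelin}.
\begin{enumerate}
\item[(A)] (Hartogs--Rosenthal) If $T\subset\C$ is compact and has area zero, then $R(T)=C(T)$.
\item[(B)] (A special case of Lavrentiev's theorem) If $T\subset\C$ is compact and totally disconnected, then the polynomials are dense in $C(T)$.
\item[(C)] (Shilov--Bishop) Let $A$ be a closed subalgebra of $C(X)$ containing the constants, and let $g:X\to\R^l$ be a map whose components lie in $A$. If $A|S$ is dense in $C(S)$ for every level set $S$ of $g$, then $A=C(X)$.
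\end{enumerate}
From topology we need the Tietze extension theorem and two facts about the Cantor set: it embeds in every uncountable compact metric space, and every totally disconnected compact metric space embeds in it.

\section{Proof of Theorem~\ref{base}}\label{sec:base}

\begin{lemma}\label{sphere}
Let $L$ be a nonempty compact subset of an open set $U\subset\C^2$, and let $S=\{z:\|z-c\|=r\}$ be a Euclidean sphere. Then there is a compact set $L'\subset U\setminus S$ such that $L\subset\h{L'}$ and both coordinate projections of $L'$ are finite unions of circles.
\end{lemma}

\begin{proof}
Each point $x\in L$ is the center of a circle $\Gamma=\{x+\zeta v:\zeta\in\C,\ |\zeta|=1\}$ contained in $U\setminus S$. Indeed, if $x\notin S$, then any small $v\neq0$ will do. If $x\in S$, take a small $v\neq0$ orthogonal to $x-c$ in the Hermitian inner product. Then $\|x+\zeta v-c\|^2=r^2+\|v\|^2>r^2$ for $|\zeta|=1$.

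For a small closed ball $B$ about the origin, $\Gamma+B$ still lies in $U\setminus S$, and by the maximum principle its polynomial hull contains $x+B$. Finitely many of the neighborhoods $x+B$ cover $L$. The union of the corresponding sets $\Gamma+B$ is a compact set $H\subset U\setminus S$ with $L\subset\h H$.

Now cover $H$ by finitely many closed bidiscs $\od_1\times\od_2$ contained in $U\setminus S$, and let $L'$ be the union of their distinguished boundaries $\partial D_1\times\partial D_2$. Then $H\subset\h{L'}$, and hence $L\subset\h{L'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{base}]
Let $S_1,S_2,\ldots$ be the spheres in $\C^2=\R^4$ with rational center and rational radius. Set $L_0=L$ and $U_0=U$. Given a compact set $L_{k-1}$ in an open set $U_{k-1}$, the lemma provides a compact set $L_k\subset U_{k-1}\setminus S_k$ with $L_{k-1}\subset\h{L_k}$ whose coordinate projections have area zero. Choose a bounded open neighborhood $U_k$ of $L_k$ so small that $\overline U_k\subset U_{k-1}\setminus S_k$ and both projections of $\overline U_k$ have area less than $1/k$.

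Let $J=\bigcap_{k\geq1}\overline U_k$. This is a compact subset of $U$ whose projections have area zero. It misses every $S_k$, and any two points of $\C^2$ are separated by some $S_k$, so $J$ is totally disconnected. Finally, for every $k$ we have $L\subset\h{L_k}$ and $L_k\subset\overline U_k$, so $L\subset\h J$ by \eqref{nested}.
\end{proof}

\section{Proof of Theorem~\ref{lift}}\label{sec:lift}

Write the points of $\C^3$ as $(z,w)$ with $z=(z_1,z_2)$. Take a dense sequence $(c_k)$ in $\od$, and let $p_1,p_2,\ldots$ be the sequence
$$z_1-c_1,\quad z_2-c_1,\quad z_1-c_2,\quad z_2-c_2,\quad\ldots.$$
Put $M_k=2\cdot4^{k2^k}$, and define
$$Q_0=w,\qquad Q_k=M_k\,(Q_{k-1}^2-p_k),$$
$$W_k=\{(z,w)\in\Delta\times\C:|Q_k(z,w)|\leq2\},\qquad W=\bigcap_{k\geq0}W_k.$$
For $k\geq1$ we have
\begin{equation}\label{root}
|Q_{k-1}^2-p_k|\leq 2/M_k\quad\text{on }W_k.
\end{equation}
Since $|p_k|\leq2$ on $\Delta$, this gives $|Q_{k-1}|^2\leq4$ on $W_k$. Thus $W_0\supset W_1\supset\cdots$. These sets are compact and polynomially convex, and hence so is $W$.

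As a polynomial in $w$, $Q_k$ has degree $2^k$, and for $k\geq1$ its leading coefficient is a constant $\lambda_k\geq M_k$. For fixed $k$, we list the roots with multiplicity, in any order, and write
\begin{equation}\label{factor}
Q_k(z,w)=\lambda_k\prod_{i=1}^{2^k}\bigl(w-w_i(z)\bigr).
\end{equation}

\begin{proof}[Proof of {\rm(i)}]
If $(z,w)\in W$, then \eqref{factor} gives $\prod_i|w-w_i(z)|\leq2/M_k=(4^{-k})^{2^k}$, so some factor is at most $4^{-k}$. Thus the fiber $W_z$ is covered by $2^k$ closed discs of radius $4^{-k}$. A connected subset of the fiber therefore has diameter at most $2^{1-k}$, and $k$ is arbitrary.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $\sigma=(\sigma_1,\sigma_2,\sigma_3):D\to W$ be holomorphic. Fix $\zeta\in D$ and $j\in\{1,2\}$. The functions $h_k=Q_{k-1}\circ\sigma$ are bounded by $2$, so the numbers $h_k'(\zeta)$ are bounded by Cauchy's estimate. Along a suitable subsequence, $p_k\to z_j-\sigma_j(\zeta)$ uniformly, and hence by \eqref{root}, $h_k^2\to\sigma_j-\sigma_j(\zeta)$ uniformly on $D$. Along this subsequence, $h_k(\zeta)\to0$ and
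$$\sigma_j'(\zeta)=\lim 2h_k(\zeta)h_k'(\zeta)=0.$$
Consequently, $\sigma_1$ and $\sigma_2$ are constant. By (i), $\sigma_3$ is constant as well.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $Y_k=W_k\cap(J\times\C)$. The compact sets $\h{Y_k}\cap(\{a\}\times\C)$ decrease, so by \eqref{nested} it suffices to show that each is nonempty. Fix $k\geq1$ and choose $b$ with $Q_k(a,b)=0$. If $(a,b)\notin\h{Y_k}$, then there is a polynomial $f$ with $f(a,b)=1$ and $\|f\|_{Y_k}<1$. For $m\geq1$ set
$$N_m(z)=\prod_{i=1}^{2^k}\Bigl(1-f\bigl(z,w_i(z)\bigr)^m\Bigr).$$
This expression is symmetric in the roots of the monic polynomial $Q_k(z,\cdot)/\lambda_k$, so it is a polynomial in $z$. It vanishes at $a$. For $z\in J$, all the points $(z,w_i(z))$ lie in $Y_k$, so $N_m\to1$ uniformly on $J$. For large $m$ we get $\|1-N_m\|_J<1=|1-N_m(a)|$, contradicting $a\in\h J$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

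We construct the set in $\C^{n+4}$ first. Apply Theorem~\ref{base} with $L=\{(z_1,0):|z_1|=1/2\}$ and $U=D^2\setminus\{0\}$. The resulting set $J$ lies in $\Delta$, and $0\in\h J\setminus J$. With $W$ as in Theorem~\ref{lift}, put
$$Y=W\cap(J\times\C).$$
Since $J$ and the fibers of $W$ are totally disconnected, so is $Y$. By (iii), $\h Y$ has a point over the origin, so $\h Y\neq Y$. Also $\h Y\subset W$, because $W$ is polynomially convex.

\medskip
\noindent\emph{The embedding.}
The set $Y$ embeds in the Cantor set, which embeds both in $\R$ and in $K$. Hence there are compact sets $E\subset K$ and $T\subset\R$ and homeomorphisms $u:E\to T$ and $\gamma:T\to Y$. Extend $u$ to a continuous function $K\to\R$. Extend $\gamma$ to a continuous map $\R\to\C^3$ by making it affine on each bounded component of $\R\setminus T$ and constant on each of the two unbounded ones. Let $\rho(x)=\operatorname{dist}(x,E)$, and define
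$$F:K\to\C^3\times\R^{n+1}\subset\C^{n+4},\qquad F(x)=\bigl(\gamma(u(x)),\ \rho(x),\ \rho(x)x\bigr).$$
Let $X=F(K)$, and denote the coordinates on $\C^{n+4}$ by $(z_1,z_2,w,t)$, where $t=(t_0,\ldots,t_n)$. For $x\notin E$, the $t$-component of $F(x)$ is nonzero and determines $x$. For $x\in E$ it is zero, and $\gamma\circ u$ maps $E$ bijectively onto $Y$. Thus $F$ is injective, so $X$ is homeomorphic to $K$. Moreover, the slice
$$X_s=\{y\in\C^3:(y,s)\in X\}$$
equals $Y$ when $s=0$ and has at most one point when $s\neq0$. In particular, $\h X\setminus X$ contains the nonempty set $(\h Y\setminus Y)\times\{0\}$.

\medskip
\noindent\emph{Rational approximation.}
For $j=1,2$, the compact set $z_j(X)$ is contained in the union of $z_j(J)$ and countably many line segments, so it has area zero. By (A), $\bar z_j\in R(X)$. Thus the real and imaginary parts of $z_1$ and $z_2$, together with $t_0,\ldots,t_n$, are real-valued members of $R(X)$. Each of their common level sets is either a single point or a set $\{z\}\times W_z\times\{0\}$ with $z\in J$. On a set of the latter kind, the polynomials in $w$ are dense in the continuous functions by (B). Hence $R(X)=C(X)$ by (C), and so $X$ is rationally convex.

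\medskip
\noindent\emph{Absence of analytic discs.}
Let $(y,s)\in\h X$. Then $s\in\R^{n+1}$, since $\h X$ lies in the convex hull of $X$. For small $\varepsilon>0$, the polynomial $q=1-\varepsilon\sum_i(t_i-s_i)^2$ satisfies $0\leq q\leq1$ on $X$, with $q=1$ exactly where $t=s$. As $q(y,s)=1$, the slice $X_s$ is nonempty, and for every polynomial $p$ on $\C^3$,
$$|p(y)|\leq\lim_{m\to\infty}\|pq^m\|_X=\|p\|_{X_s}.$$
Thus $y\in\h{X_s}$. Now the $t$-component of a holomorphic map $D\to\h X$ is real, and so is a constant $s$. The map therefore takes its values in $\h{X_s}\times\{s\}$, which is either a single point or a subset of $W\times\{0\}$. In both cases the map is constant.

\medskip
\noindent\emph{The set in $\C^{n+3}$.}
Define the embedding as above with $J\subset\C^2$ in place of $Y\subset\C^3$, so that the coordinate $w$ is absent. Then $X\subset\C^{n+3}$ is homeomorphic to $K$, and the origin lies in $\h X\setminus X$. As before, $\bar z_1,\bar z_2\in R(X)$, and the remaining coordinates are real on $X$. The Stone--Weierstrass theorem gives $R(X)=C(X)$, and so $X$ is rationally convex. \qed

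\section{An open question}\label{sec:question}

The variable $w$ serves only to exclude analytic discs, and it accounts for the difference between the two dimensions in Theorem~\ref{main}. We do not know whether it can be dispensed with.

\begin{question}
Is there a totally disconnected, rationally convex compact set $J\subset\C^2$ such that $\h J\neq J$ and $\h J$ contains no analytic discs?
\end{question}

The corresponding question for Cantor sets and arcs in $\C^2$, without the requirement of rational convexity, is discussed by Izzo in \cite{IzzoArcs}.

\end{document}
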